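\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\om}{\omega}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Cant}{\{0,1\}^\om}
\newcommand{\Det}{\mathbf{Det}}
\newcommand{\REG}{\mathrm{REG}}
\newcommand{\WEAK}{\mathrm{WEAK}}
\newcommand{\Leg}{\mathrm{Leg}}
\newcommand{\Win}{\mathrm{Win}}
\newcommand{\Gl}{G_{\mathrm{lev}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}

\title{\bf The Determinacy of Regular Tree Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study Gale-Stewart games in which the players label the infinite binary tree and the winning set is accepted by a finite tree automaton. We prove that these games simulate all games whose winning set is a computable preimage of a regular tree language, with no increase of the parity index. It follows that determinacy for B\"uchi tree automata is equivalent to the existence of $0^\sharp$. Determinacy for Muller tree automata is equivalent to the determinacy of the effective $R$-sets of finite level, and cannot be proved from a measurable cardinal. Moreover the consistency strength never stops growing along the index hierarchy: for each index there is a larger one whose determinacy yields a transitive model of ZFC satisfying determinacy for the first. By contrast, Wadge games between B\"uchi tree languages are determined in ZFC.
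\end{abstract}

\section{Introduction}

In the Gale-Stewart game $G(A)$, where $A\subseteq X^\om$, two players take turns choosing letters of $X$, and Player 1 wins if the resulting infinite word lies in $A$. Whether one of them must have a winning strategy depends on the complexity of $A$. For Borel sets this is a theorem of ZFC \cite{Mar75}. For effective analytic sets it is equivalent to a large cardinal axiom, the existence of $0^\sharp$ \cite{Mar70,Har78}. Larger classes of sets require stronger axioms.

In Computer Science these games model reactive systems, and the winning set is given by an automaton. For finite automata on infinite words, B\"uchi and Landweber \cite{BL69} obtained determinacy, an algorithm which finds the winner, and finite-state strategies. Walukiewicz \cite{Wal01} obtained the analogous results for deterministic pushdown automata. Finkel \cite{Fin13} discovered that a little storage, combined with non-determinism, changes the picture. For one-counter B\"uchi automata, the determinacy of Gale-Stewart games and that of Wadge games are both equivalent to the existence of $0^\sharp$. He later extended this to two-tape automata \cite{Fin16}. At the end of \cite{Fin13} he asked whether large cardinals are also needed for the Wadge games of a model with no storage at all, Muller automata on infinite trees; see also \cite{FLS15}.

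We answer this question for Gale-Stewart games. The players label the nodes of the binary tree, either one node or one level at a time, and Player 1 wins if a given finite automaton accepts the resulting tree. Equivalently, the winning condition is a sentence of monadic second-order logic, whose theory on the tree is decidable. Our main theorem (Theorem \ref{main}) says that every game whose winning set is a computable preimage of a regular tree language is equivalent to a game of this kind, given by an automaton of the same index. From it we obtain the following.
\begin{enumerate}
\item Determinacy for B\"uchi tree automata is equivalent to the existence of $0^\sharp$.
\item Determinacy for Muller tree automata is equivalent to the determinacy of all sets definable in arithmetic with least fixed points, that is, of the effective $R$-sets of finite level. It implies that $0^\dagger$ exists. If the automata may read an oracle, it implies that there is an inner model with a strong cardinal.
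\item The index hierarchy of tree automata contains an infinite strictly increasing hierarchy of consistency strengths (Theorem \ref{hier}). In particular no single automaton captures the determinacy of all of them.
\end{enumerate}
So large cardinals are needed without any counter, stack or second tape. The axioms needed also go well beyond those for context-free games, all of which are determined as soon as $0^\sharp$ exists.

As in \cite{Fin13}, we code the given game inside a closed set of plays and penalise the player who leaves it. The difficulty is that a tree automaton cannot detect the violation. It cannot even tell whether two nodes are at the same depth. We let the players establish this themselves. To report a violation, Player 2 marks a whole level with a bit. If he marks only part of it, Player 1 proves this by copying his bit onto a branch which he has not yet marked. She cannot fake such a proof, because if she writes a bit first, he marks with the other one.

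Finkel's question on Wadge games is not settled here in general. We only observe that, by a theorem of Skrzypczak and Walukiewicz \cite{SW16}, Wadge games between B\"uchi tree languages are determined in ZFC. Thus the two forms of determinacy, which coincide for one-counter automata, come apart on trees.

The link between regular tree languages, the game quantifier and the $R$-sets is due to Simonnet (see \cite{FLS15}), Bradfield \cite{Bra03}, and Gogacz, Michalewski, Mio and Skrzypczak \cite{GMMS17}. The branching games of \cite{PS16} also have regular sets of trees as objectives. There, however, a player does not see what happens on the other branches, and determinacy fails for that reason. Our games have perfect information. The monadic game quantifier of \cite{KNPS26} is considered on words only.

Section 2 collects the notions and results which we use. The simulation theorem and its first consequences are in Section 3, and the hierarchy theorem is in Section 4. Section 5 treats Wadge games, and Section 6 lists what remains open.

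\section{Reminder of known notions}

A \emph{tree} over a finite alphabet $\Sigma$ is a map $t:\{l,r\}^\star\to\Sigma$, and $T_\Sigma^\om$ is the set of these trees. The root is the empty word $\lambda$. \emph{Level} $n$ is the set of nodes of length $n$. A node is \emph{above} another if it is a proper prefix of it. We list the nodes level by level, each level from left to right. This identifies $T_\Sigma^\om$ with $\Sigma^\om$, and so gives it a topology and a notion of computability.

A \emph{parity game} is played by Even and Odd on a countable graph. Each position has an owner and one of finitely many priorities. Even wins a play if the largest priority seen infinitely often is even. These games are determined.

\begin{definition}
An \emph{alternating tree automaton} is a tuple $\cA=(Q,\Sigma,q_0,\delta,\Omega)$, where $\Omega:Q\to\N$ and each $\delta(q,a)$ is a positive Boolean combination of pairs $(q',d)\in Q\times\{l,r\}$. Its acceptance game on $t$ starts at $(q_0,\lambda)$. At a position $(q,v)$, of priority $\Omega(q)$, Even resolves the disjunctions and Odd the conjunctions of $\delta(q,t(v))$. When a pair $(q',d)$ is reached, the play continues from $(q',vd)$. The language $L(\cA)$ consists of the trees on which Even has a winning strategy.

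The automaton has \emph{index} $(i,k)$, where $i\in\{0,1\}$ and $k>i$, if $\Omega(Q)\subseteq\{i,\ldots,k\}$. It is \emph{weak} if priorities never increase along transitions.
\end{definition}

We write $\REG$, $\REG(i,k)$ and $\WEAK$ for the corresponding classes of languages. The class $\REG$ consists of the languages accepted by non-deterministic Muller tree automata, and $\REG(1,2)$ of those accepted by non-deterministic B\"uchi tree automata. The translations are effective \cite{MS95}. The class $\REG(0,1)$ consists of the complements of the B\"uchi languages. Each of these classes is closed under finite unions and intersections and contains $\WEAK$, which is also closed under complement.

A tree over $\{\mathrm{Even},\mathrm{Odd}\}\times\{0,\ldots,n\}$ can be read as a parity game. The set $W_n$ of those trees in which Even wins from the root belongs to $\REG(0,n)$.

For a class $\cC$ of tree languages, let $\widehat{\cC}$ be the class of sets $f^{-1}(K)$, where $K\in\cC$ and $f$ is a total computable map from a space $\N^a\times(\Cant)^b$ to trees. We put $\cR=\widehat{\REG}$. Let LFP be first-order logic with least fixed points of positive operators. We interpret it in $(\N,+,\times)$, with infinite words as unary predicates.

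\begin{proposition}[see \cite{Bra03,Gra07,GMMS17,Sku93}]\label{known}
A relation is in $\cR$ iff it is definable in LFP, iff it is a computable preimage of some $W_n$. Moreover $\widehat{\REG(1,2)}=\Sigma^1_1$, and $\widehat{\WEAK}$ contains all arithmetical sets.
\end{proposition}

We recall the reason. The winning region of a parity game is defined by a fixed point formula, which is displayed in Section 4. Conversely, the evaluation game of an LFP formula is a parity game whose arena is computable from the arguments. Unfold it and add $2$ to all priorities. Then replace each countable choice by a sequence of binary choices, of priority $1$ if they belong to Even and $0$ if they belong to Odd. For a first-order formula the priorities can instead be chosen non-increasing. Finally, every $\Sigma^1_1$ set is a computable preimage of the B\"uchi language of trees having a branch with infinitely many $1$'s.

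The class $\cR$ is also the union of the lightface classes $\Game D_n(\Sigma^0_2)$ \cite{Bra03}, and it is the effective version of the finite levels of Kolmogorov's hierarchy of $R$-sets \cite{GMMS17}. It is contained in $\Delta^1_2$. It is closed under Boolean operations, number quantifiers and computable substitutions.

For a monotone operator $F$ let $I^\alpha=F(\bigcup_{\beta<\alpha}I^\beta)$. The \emph{stage} of an element of the least fixed point of $F$ is the least $\alpha$ such that it lies in $I^\alpha$. We use the Stage Comparison Theorem \cite{Mos74,Kre04}: if two positive operators are defined by LFP formulas with parameters, then the relation ``the stage of $u$ for the first is at most the stage of $u'$ for the second'' is definable in LFP, uniformly in the parameters. Kreutzer \cite{Kre04} also proved that inflationary fixed points of arbitrary LFP-definable operators are definable in LFP, on all structures.

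We write $\Det(\Gamma)$ for the statement that $G(A)$ is determined for every $A\in\Gamma$, and we abbreviate ``winning strategy'' to w.s. We work in ZFC and use the following results; see \cite{Kan03,LeS18} for background.
\begin{itemize}
\item[(S1)] For every real $y$, $\Det(\Sigma^1_1(y))$ holds iff $y^\sharp$ exists \cite{Mar70,Har78}. In that case $\mathbf{L}_\alpha[y]$ is a model of ZFC for some countable $\alpha$. If $0^\sharp$ exists, then all finite Boolean combinations of $\Sigma^1_1$ sets are determined (Martin).
\item[(S2)] Determinacy for level $\om^2+1$ of the lightface difference hierarchy over $\Pi^1_1$ is equivalent to the existence of $0^\dagger$ (Martin, see \cite{LeS18}). The existence of $0^\dagger$ gives a transitive set model of ZFC with a measurable cardinal.
\item[(S3)] If there is a Woodin cardinal with a measurable cardinal above it, then $\Det(\Pi^1_2)$ holds \cite{MSt89}.
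\item[(S4)] The determinacy of the boldface $\Pi^1_1$-inductive sets implies that there is an inner model with a strong cardinal \cite[Theorem A]{Wel11}.
\end{itemize}

\section{Regular Gale-Stewart games on trees}

\begin{definition}
Let $L\subseteq T_\Sigma^\om$. The game $G(L)$ is the Gale-Stewart game obtained by viewing $L$ as a subset of $\Sigma^\om$. Thus the nodes are labelled one at a time: the root and the right children by Player 1, and the left children by Player 2. In the \emph{level game} $\Gl(L)$, Player 1 labels all of level $0$, then Player 2 labels all of level $1$, then Player 1 labels all of level $2$, and so on. In both games Player 1 wins iff the resulting tree is in $L$.

Two games are \emph{equivalent} if each player has a w.s. in the one iff that player has a w.s. in the other.
\end{definition}

Inserting moves which have no effect on the outcome gives an equivalent game. Indeed, a strategy for the longer game can be used in the shorter one by supplying default values for the opponent's idle moves. In particular, a choice among finitely many options can be coded by a sequence of bits.

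\begin{remark}
If $L$ is accepted by a deterministic top-down parity automaton, then $\Gl(L)$ is determined. Consider the finite parity game in which the players alternately choose the labels along one branch, and Player 2 also chooses the directions. If Player 1 wins it, she applies her strategy on every branch. If Player 2 wins it, he applies his strategy along the branch which it selects. This argument fails for general automata, where the branches are not independent.
\end{remark}

\begin{theorem}\label{main}
Let $\cC$ be one of the classes $\WEAK$, $\REG(i,k)$, $\REG$. From a computable map $f:\Cant\to T_\Sigma^\om$ and an automaton for a language $K\in\cC$, one can effectively construct automata for languages $L,L'\in\cC$ such that the games $G(f^{-1}(K))$, $\Gl(L)$ and $G(L')$ are equivalent. Consequently
\[
\Det(\cC)\iff\Det(\widehat{\cC})\iff\text{$\Gl(L)$ is determined for all $L\in\cC$}.
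\]
\end{theorem}

The proof consists of three lemmas. The first one uses winning sets which are not regular, and which we now define.

A \emph{block} over an alphabet $\Theta$ is a labelling of the seven nodes of length at most $2$. For $t\in T_\Theta^\om$, let $\beta_n(t)$ be the word formed by the blocks of $t$ rooted at the nodes of level $n$, from left to right. A \emph{rule} is a regular language $R$ of finite words over the alphabet of blocks. The set of \emph{legal} trees is
\[
\Leg(R)=\{t\in T_\Theta^\om\mid \beta_n(t)\in R\text{ for all even }n\}.
\]
For even $n$, the word $\beta_n(t)$ is completed in a level game by the move of Player 1 at level $n+2$. We say that this move \emph{breaks the rule} if $\beta_n(t)\notin R$.

\begin{lemma}\label{machine}
From $f$ and $K\in\cC$ one can construct a rule $R$ and a language $K_1\in\cC$ such that $G(f^{-1}(K))$ is equivalent to $\Gl(\Leg(R)\cap K_1)$.
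\end{lemma}

\begin{proof}
We use a deterministic one-tape Turing machine whose tape is finite, and whose instructions may split a cell into two adjacent cells. The state is written in the scanned cell, so a configuration is a non-empty word over a finite alphabet $\Delta$. At each step the machine is offered two bits $a$ and $b$. Thus a step replaces every cell by one or two cells, in a way which depends only on that cell, on its neighbours and on $(a,b)$.

The machine starts with one cell. Its first step splits this cell into a \emph{work cell} and, to the right of it, an \emph{output cell}. Work cells split only into work cells, and this provides as much space as is needed. An output cell is created \emph{pending}, and it does not split while it is pending. The machine may \emph{label} it with a letter of $\Sigma$. At the next step it then splits into two pending output cells. We give the first output cell the name $\lambda$, and the two cells born from the cell named $u$ the names $ul$ and $ur$.

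The machine gradually acquires a word $z=z(1)z(2)\cdots\in\Cant$. To acquire $z(j)$ it enters a request state, and keeps the offered bit $a$ if $j$ is odd, or $b$ if $j$ is even. In all other states it ignores the offered bits. It runs through the nodes $u\in\{l,r\}^\star$ in our fixed order, and for each $u$ it does the following.
\begin{itemize}
\item It acquires one more bit of $z$.
\item It computes the letter $f(z)(u)$, acquiring further bits of $z$ if necessary.
\item It labels the cell named $u$ with this letter.
\end{itemize}
To find that cell it suffices to store in each output cell the parity of the length of its name. The cell named $u$ is then the leftmost output cell with the same parity as $|u|$. Since $f$ is total, whatever bits are offered, the machine acquires an infinite word $z$ and eventually labels the cell named $u$ with $f(z)(u)$, for every $u$.

Let $\Theta=(\Delta\cup\{\#\})\times\{0,1\}$, so that each node carries a cell or a blank, together with a bit. Let $R$ express the following conditions on $\beta_n(t)$. Here $b$ is the bit at the leftmost node of level $n+1$, and $a$ is the bit at the leftmost node of level $n+2$.
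\begin{enumerate}
\item If the word has length $1$, then the root of its block carries the initial cell.
\item Read the cells of level $n$ from left to right, skipping the blanks, and perform one step with the bits $(a,b)$. If the cell at a node $v$ is replaced by one cell, that cell is at $vll$. If it is replaced by two cells, they are at $vll$ and $vrr$. All other nodes of level $n+2$ are blank.
\end{enumerate}
A finite automaton can check this. It finds $a$ and $b$ in the first block, and it needs to remember only a bounded number of non-blank blocks at a time.

Player 1 can always obey the rule, with either value of $a$. In a legal tree, level $2s$ carries the configuration after $s$ steps. The tree determines a word $z$, whose bits have been chosen in order, alternately by Player 1 and Player 2.

Let $\cA$ accept $K$. Define an automaton $\cA_1$ which first goes to the node $rr$, where the output cell $\lambda$ is born, and enters the initial state of $\cA$. In state $q$, at a cell labelled $c\in\Sigma$, it applies $\delta(q,c)$ with the directions $l,r$ replaced by $ll,rr$. At any other cell or blank it moves along $ll$ and stays in state $q$. An auxiliary state leading to $q$ gets the priority of $q$. Then $\cA_1$ has the same index as $\cA$, and it is weak if $\cA$ is weak. On a legal tree, its acceptance game is that of $\cA$ on $f(z)$ with each step prolonged finitely. So, with $K_1=L(\cA_1)$, a legal tree is in $K_1$ iff $f(z)\in K$.

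A move which breaks the rule loses for Player 1. Once such moves are excluded, $\Gl(\Leg(R)\cap K_1)$ is the game $G(f^{-1}(K))$ with forced and idle moves inserted.
\end{proof}

The next lemma is the key step. It replaces the condition $\Leg(R)$ by a regular one.

\begin{lemma}\label{freeze}
From a rule $R$ and a language $K_1\in\cC$ over $\Theta$, one can construct a language $L\in\cC$ such that $\Gl(\Leg(R)\cap K_1)$ is equivalent to $\Gl(L)$.
\end{lemma}

\begin{proof}
We use the alphabet $\Theta\times\{\bot,0,1\}$. Given a tree over it, let $t$ be its first component. A node of length at least $2$ is \emph{flagged with $b$} if its second component is $b\in\{0,1\}$. The second components on levels $0$ and $1$ are ignored. A flagged node is a \emph{claim} if its level is even, and a \emph{mark} if its level is odd. So claims are made by Player 1 and marks by Player 2. A claim is \emph{early} if there is no mark above it.

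Let $L$ be the set of trees which satisfy at least one of the following conditions.
\begin{itemize}
\item[(W1)] There is no claim and no mark, and $t\in K_1$.
\item[(W2)] There is no claim, and there is a finite maximal antichain $U$ of nodes with two properties: all the nodes $uw$ with $u\in U$ and $|w|=3$ are marks, and the blocks of $t$ rooted at the nodes of $U$, read from left to right, form a word of $R$.
\item[(W3)] For some $b\in\{0,1\}$, some mark is flagged with $b$, some early claim is flagged with $b$, and no early claim is flagged with $1-b$.
\end{itemize}

The existence of a claim, of a mark with a given flag, or of an early claim with a given flag is recognised by a weak automaton which searches for it along a branch. The existence of $U$ in (W2) is also recognised by a weak automaton. This automaton carries a pair of states of a word automaton for $R$, and guesses an intermediate state at each node above $U$. At a node of $U$ it checks the block and the marks, and then accepts. It must reach $U$ on every branch, so $U$ is finite by K\"onig's lemma. The closure properties of $\WEAK$ and $\cC$ now give $L\in\cC$.

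Call a position \emph{clean} if no node is flagged and the rule has not been broken. We establish two facts.

\medskip\noindent\textbf{Fact 1.} \emph{If, from a clean position, Player 1 makes a claim or breaks the rule, then Player 2 can force a win.}

Suppose this happens at level $m\geq 2$. Player 2 flags the whole of level $m+1$ with one bit $b$, and never flags again. If there are claims at level $m$, he chooses $b$ so that one of them is flagged with $1-b$. Then (W1) fails, since there are marks. The early claims are exactly the claims at level $m$, and all marks are flagged with $b$. So either there is no early claim or some early claim is flagged with $1-b$, and (W3) fails. If there is a claim, then (W2) fails too. If there is none, then Player 1 has broken the rule. The only candidate for $U$ is level $m-2$, and $\beta_{m-2}(t)\notin R$. So (W2) fails again.

\medskip\noindent\textbf{Fact 2.} \emph{If, from a clean position, Player 2 makes a mark, then Player 1 can force a win.}

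Suppose this happens at level $m\geq 3$. If the whole level is marked, Player 1 never makes a claim. Since the position was clean, $\beta_{m-3}(t)\in R$, so (W2) holds with $U$ equal to level $m-3$. Otherwise, some node $v$ of level $m$ is not marked, while some other node of that level is flagged with a bit $b$. Player 1 flags $vl$ with $b$ and makes no other claim. This claim is early, so (W3) holds.

\medskip
In a play all of whose positions are clean, $t$ is legal, and Player 1 wins $\Gl(L)$ iff $t\in K_1$.

Suppose that a player has a w.s. in $\Gl(\Leg(R)\cap K_1)$. In $\Gl(L)$ this player follows it, without flags, as long as the position is clean. A w.s. for Player 1 never breaks the rule, so only the opponent can leave the clean positions. If the opponent does so, Fact 1 or Fact 2 gives a win. If not, the original strategy wins.

Conversely, suppose that a player has a w.s. in $\Gl(L)$. By Facts 1 and 2, this strategy is never the first to leave the clean positions. Use it in $\Gl(\Leg(R)\cap K_1)$, passing the opponent's moves to it without flags. If the player is Player 1, all positions are clean, so $t\in\Leg(R)\cap K_1$. If the player is Player 2, then either the rule is broken and $t\notin\Leg(R)$, or all positions are clean and $t\notin K_1$. In each case the player wins.
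\end{proof}

\begin{lemma}\label{nodes}
From $L\in\cC$ one can construct $L'\in\cC$ such that $\Gl(L)$ is equivalent to $G(L')$.
\end{lemma}

\begin{proof}
For a tree $t$, let $\pi(t)(v)=t(vr)$ if $|v|$ is even, and $\pi(t)(v)=t(vl)$ if $|v|$ is odd. Put $L'=\pi^{-1}(L)$. An automaton for $L'$ simulates one for $L$: at each node $v$, Even guesses $\pi(t)(v)$, and Odd may check the guess at the relevant child. This preserves the index and weakness. In $G(L')$, the only labels on level $n+1$ which matter are those of Player 1 if $n$ is even, and those of Player 2 if $n$ is odd. They form level $n$ of $\pi(t)$. So $G(L')$ is $\Gl(L)$ with idle moves inserted.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The three lemmas give $L$ and $L'$. Hence determinacy of either kind of tree game for $\cC$ implies $\Det(\widehat{\cC})$. Conversely, let $L\in\cC$. After coding the moves by bits, $G(L)$ and $\Gl(L)$ become games on $\Cant$ whose winning sets are computable preimages of $L$.
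\end{proof}

We now draw the set-theoretic consequences.

\begin{theorem}\label{buchi}
The following are equivalent.
\begin{enumerate}
\item $0^\sharp$ exists.
\item $G(L)$ is determined for every language $L$ accepted by a B\"uchi tree automaton.
\item $G(L)$ is determined for every finite Boolean combination $L$ of such languages.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{main} and Proposition \ref{known}, (2) is equivalent to $\Det(\Sigma^1_1)$. The languages in (3) are finite Boolean combinations of $\Sigma^1_1$ sets. Now apply (S1).
\end{proof}

The next result has the same shape as the independence theorem of \cite{Fin13} for a single Wadge game.

\begin{theorem}\label{single}
One can construct a Muller tree automaton $\cA$ with the following property. If $0^\sharp$ exists, Player 2 has a w.s. in $G(L(\cA))$. Otherwise $G(L(\cA))$ is not determined.
\end{theorem}

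\begin{proof}
Let $U\subseteq\N\times\Cant$ be a universal $\Sigma^1_1$ set, with sections $U_e$. Consider the following game. Player 1 writes an integer $e$ in unary, and loses if she never finishes. Player 2 then chooses which side he takes in $G(U_e)$. They play $G(U_e)$, and its winner wins. With idle moves inserted, this is a game $G(A)$ with $A\in\cR$.

A w.s. for Player 1 would produce some $e$ and then win both sides of $G(U_e)$, which is impossible. Player 2 has a w.s. iff every $G(U_e)$ is determined, that is, iff $0^\sharp$ exists. Now apply Theorem \ref{main}.
\end{proof}

\begin{theorem}\label{muller}
$\Det(\REG)\iff\Det(\cR)$. This statement implies that $0^\dagger$ exists, so it is not provable in ZFC together with the existence of a measurable cardinal, if that theory is consistent. It follows from the existence of a Woodin cardinal with a measurable cardinal above it.
\end{theorem}

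\begin{proof}
The equivalence is a case of Theorem \ref{main}. A set at level $\om^2+1$ of the lightface difference hierarchy over $\Pi^1_1$ is given by a uniformly $\Pi^1_1$ sequence $(A_\xi)_{\xi\leq\om^2}$. Membership of $z$ depends on the parity of the least $\xi$ such that $z\notin A_\xi$. This is first-order in a $\Pi^1_1$ relation, so the set is in $\cR$. Apply (S2) and G\"odel's second incompleteness theorem. The last assertion follows from $\cR\subseteq\Delta^1_2$ and (S3).
\end{proof}

In a level game \emph{with oracle} $p\in\Cant$, the sequence $p$ is fixed before the play, and the automaton may read $p(n+1)$ at the nodes of level $n$.

\begin{corollary}\label{oracle}
All regular level games with oracles are determined iff all sets in the boldface version of $\cR$ are determined. This implies that there is an inner model with a strong cardinal.
\end{corollary}

\begin{proof}
Let $f$ be computable from a real $y$. In Lemma \ref{machine}, offer the machine a third bit at each step, namely the oracle bit of the current even level. Choose $p$ so that these bits list longer and longer prefixes of $y$ in a self-delimiting code. The machine can then answer any query to $y$ by waiting. Lemma \ref{freeze} and its proof are unchanged if $R$ and $K_1$ also read the oracle. This proves one implication, and the other follows by coding the moves as before.

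A $\Pi^1_1$ operator on $\N$ is definable in LFP. So by Kreutzer's theorem, the sets which it defines inductively are in $\cR$, relative to the parameters of the operator. Now (S4) applies.
\end{proof}

\begin{remark}
The case $\cC=\WEAK$ of Theorem \ref{main} can be carried out in second-order arithmetic. Weak languages are Borel, so $\Det(\WEAK)$ is a theorem of ZFC. But it implies arithmetical determinacy, so by Friedman's theorem \cite{Fri71} it is not provable in second-order arithmetic. Since the construction is effective, the winner of a game given by a weak automaton is also undecidable.
\end{remark}

\section{The index hierarchy and consistency strength}

For context-free games, determinacy for the whole class already follows from determinacy for one-counter automata \cite{Fin13}. Nothing similar happens on trees.

\begin{theorem}\label{hier}
For every $n\geq 1$ there is an $m$ such that $\Det(\REG(0,m))$ implies the existence of a countable transitive model of $\mathrm{ZFC}+\Det(\REG(0,n))$.
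\end{theorem}

We shall find a real $Y$ which computes winning strategies for all games of index $(0,n)$, and then show that $Y^\sharp$ exists. The tools are classical: the signatures of parity games \cite{EJ91}, and the proof of Moschovakis' Third Periodicity Theorem \cite[6E]{Mos09}. We give the proofs, because we must check that they use only parameter-free games of bounded index.

\begin{lemma}\label{norms}
For every $n$ there are total preorders $\preceq_k$, $k\in\N$, on the trees over the alphabet of $W_n$, with the following properties.
\begin{enumerate}
\item The relation $\{(k,t,t')\mid t\preceq_k t'\}$ is in $\cR$.
\item If $t_0\in W_n$, if $t_{k+1}\preceq_k t_k$ for all $k$, and if $(t_k)$ converges to $t$, then $t\in W_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a tree, read as a parity game, and write $\Omega(v)$ for the priority of $v$. Let $\Phi(X_0,\ldots,X_n)$ be the set of nodes $v$ such that some child of $v$ (if $v$ belongs to Even), or both children of $v$ (if $v$ belongs to Odd), lie in $X_{\Omega(v)}$. The winning region of Even is
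\[
\Win=\theta_nX_n\cdots\theta_0X_0.\,\Phi(X_0,\ldots,X_n),
\]
where $\theta_p$ is the greatest fixed point for even $p$ and the least fixed point for odd $p$ \cite{EJ91}.

For $v\in\Win$ we define operators $F_p^v$ and sets $S_p^v$, for $p=n,\ldots,0$. Put
\[
F_p^v(X)=\theta_{p-1}X_{p-1}\cdots\theta_0X_0.\,\Phi(X_0,\ldots,X_{p-1},X,S_{p+1}^v,\ldots,S_n^v),
\]
and let $Z_p^v=\theta_pX.\,F_p^v(X)$. Thus $Z_n^v=\Win$, and $Z_{p-1}^v=F_p^v(S_p^v)$ for $p\geq 1$. Suppose that $v\in Z_p^v$. If $p$ is even, put $S_p^v=Z_p^v$. If $p$ is odd, let $\alpha_p(v)$ be the stage of $v$ for $F_p^v$, and let $S_p^v$ be the set of nodes of smaller stage. In both cases
\[
S_p^v\subseteq Z_p^v\quad\text{and}\quad v\in F_p^v(S_p^v)\subseteq Z_p^v.
\]
So the recursion continues, and it ends with $v\in\Phi(S_0^v,\ldots,S_n^v)$.

Let $\sigma_p(v)$ be the tuple of the ordinals $\alpha_q(v)$, for odd $q\geq p$, in decreasing order of $q$. We claim that if $p=\Omega(v)$ and $w\in S_p^v$, then $w\in\Win$ and
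\[
\sigma_p(w)\leq_{\mathrm{lex}}\sigma_p(v),\text{ with strict inequality if $p$ is odd.}\tag{$*$}
\]
Indeed, $w\in Z_p^v\subseteq\cdots\subseteq Z_n^v=\Win$. Let $q\geq p$ be odd, and suppose that $\alpha_{q'}(w)=\alpha_{q'}(v)$ for all odd $q'>q$. Then $F_q^w=F_q^v$. If $q>p$, we have $w\in Z_{q-1}^v=F_q^v(S_q^v)$, so $\alpha_q(w)\leq\alpha_q(v)$. If $q=p$, we have $w\in S_p^v$, so $\alpha_p(w)<\alpha_p(v)$. This proves the claim.

A \emph{progress measure} is a set $D$ of nodes, with ordinals $\alpha_q(v)$ for $v\in D$ and odd $q\leq n$, satisfying the following condition. For every $v\in D$, some child $w$ (if $v$ belongs to Even), or both children $w$ (if $v$ belongs to Odd), lie in $D$ and satisfy $(*)$ with $p=\Omega(v)$. We have just defined a progress measure on $\Win$. Conversely, every progress measure has $D\subseteq\Win$. For if Even keeps to such children and the largest recurring priority $p$ were odd, then $\sigma_p$ would eventually be non-increasing and would decrease infinitely often.

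For a tree $t$, list in a fixed computable order the following ordinals, for all nodes $v$: the number $1$ or $0$ according as $v\in\Win$ or not, and the ordinals $\alpha_q(v)$, taken to be $0$ if $v\notin\Win$. Call this list $\varphi_0(t),\varphi_1(t),\ldots$ Put $t\preceq_k t'$ if either $t'\notin W_n$, or else $t,t'\in W_n$ and
\[
(\varphi_0(t),\ldots,\varphi_k(t))\leq_{\mathrm{lex}}(\varphi_0(t'),\ldots,\varphi_k(t')).
\]
This is a total preorder.

By downward induction on $p$ and the Stage Comparison Theorem, the positive operator $F_p^v$ and the set $S_p^v$ are definable in LFP from $t$ and $v$. The same theorem then defines the comparison of $\alpha_p(v)$ computed in $t$ with $\alpha_p(v)$ computed in $t'$. The relation $t\preceq_k t'$ is first-order in these relations and in $\Win$. This proves (1).

Under the hypotheses of (2), all the $t_k$ are in $W_n$. For each $j$, the tuples $(\varphi_0(t_k),\ldots,\varphi_j(t_k))$, $k\geq j$, are lexicographically non-increasing, and so eventually constant. The label of each node is eventually constant too. Each condition on a progress measure involves only one node and its children. Hence the limit values form a progress measure for $t$ which contains the root, and $t\in W_n$.
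\end{proof}

For $Q\subseteq\N\times\Cant$, with sections $Q_j$, we put
\[
Y(Q)=\{j\in\N\mid\text{Player 1 has a w.s. in }G(Q_j)\}.
\]

\begin{lemma}\label{strat}
For every $P\subseteq\N\times\Cant$ in $\cR$ there is $Q\in\cR$ with the following property. Suppose that all the games $G(Q_j)$ are determined. Then, whenever Player 1 has a w.s. in $G(P_e)$, she has one which is computable from $Y(Q)$.
\end{lemma}

\begin{proof}
Write $P=f^{-1}(W_n)$ with $f$ computable. For binary words $p,q$ of the same odd length $2k+1$, we define a game $H(e,p,q)$ between Challenger and Defender. They build a play $z$ extending $p$ and a play $z'$ extending $q$. Each round consists of four moves:
\begin{enumerate}
\item Challenger makes the next move of Player 2 in $z$;
\item Defender makes the next move of Player 2 in $z'$;
\item Challenger makes the next move of Player 1 in $z'$;
\item Defender makes the next move of Player 1 in $z$.
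\end{enumerate}
Defender wins iff $f(e,z)\preceq_k f(e,z')$. By Lemma \ref{norms}, these games are the games $G(Q_j)$ for a single $Q\in\cR$, where $j$ codes $(e,p,q)$. Assume that they are determined.

Defender wins $H(e,p,p)$ by copying. Challenger cannot win both $H(e,p,q)$ and $H(e,q,p)$. Indeed, two strategies for Challenger in these games can be run against each other: in each round they first exchange their moves for Player 2, and then their moves for Player 1. If both were winning, they would produce two trees which are incomparable for $\preceq_k$.

Let $\rho$ be the following strategy for Player 1 in $G(P_e)$. At a position $u$, she plays $0$ if Defender wins $H(e,u0,u1)$, and $1$ otherwise. This strategy is computable from $Y(Q)$. By the previous paragraph, if $a=\rho(u)$, then Defender wins $H(e,ua,ua')$ for both values of $a'$.

Suppose that Player 1 has a w.s. $\sigma$ in $G(P_e)$. Let $z=a_0b_0a_1b_1\cdots$ be a play which follows $\rho$, and let $u_k$ be its prefix of length $2k$. We construct plays $z_0,z_1,\ldots$ such that $z_0$ follows $\sigma$ and each $z_k$ extends $u_k$. Writing $u_ka'_k$ for the prefix of $z_k$ of length $2k+1$, we also arrange that $(z_{k+1},z_k)$ is a play of $H(e,u_ka_k,u_ka'_k)$ in which Defender follows a w.s. $\tau_k$.

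Suppose that the first $2s$ moves of all these plays have been defined. We define the next two.
\begin{itemize}
\item The strategy $\sigma$ gives the next move of Player 1 in $z_0$. Then $\tau_0,\ldots,\tau_{s-1}$ successively give her next moves in $z_1,\ldots,z_s$. The last of these is $a'_s$, and we choose $\tau_s$ accordingly.
\item In all the plays $z_k$ with $k>s$, the next two moves are $a_sb_s$.
\item Starting from the move $b_s$ in $z_{s+1}$, the strategies $\tau_s,\ldots,\tau_0$ successively give the next moves of Player 2 in $z_s,\ldots,z_0$.
\end{itemize}
This respects the order of the moves in each of the games $H$. In the end $f(e,z_0)\in W_n$, we have $f(e,z_{k+1})\preceq_k f(e,z_k)$ for all $k$, and $(z_k)$ converges to $z$. By Lemma \ref{norms}, $z\in P_e$. So $\rho$ is winning.
\end{proof}

The next lemma removes the parameter $Y(Q)$, by the usual device of announcements and challenges.

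\begin{lemma}\label{param}
For every $Q\subseteq\N\times\Cant$ in $\cR$ there is $B\in\cR$ with the following property. If all the games $G(Q_j)$ and $G(B_i)$ are determined, then $\Det(\Sigma^1_1(Y(Q)))$ holds.
\end{lemma}

\begin{proof}
Put $Y=Y(Q)$. Let $S$ be a $\Sigma^1_1$ relation such that every $\Sigma^1_1(Y)$ set has the form $A_i=\{z\mid S(i,Y,z)\}$. The game $G(B_i)$ is played in rounds $j=0,1,\ldots$ In round $j$, Player 1 announces a bit $y_j$, and Player 2 accepts or challenges it.

If he accepts, each player makes one move of a play $z$, and the next round begins. If he challenges, the rest of the game is a play of $G(Q_j)$, whose winner wins. In that play Player 1 takes the first side if $y_j=1$, and the second side, after an idle move, if $y_j=0$. If there is no challenge, Player 1 wins iff $S(i,\{j\mid y_j=1\},z)$ holds. The closure properties of $\cR$ give $B\in\cR$.

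Call the announcement $y_j$ \emph{true} if it is the $j$-th bit of the characteristic function of $Y$. Since $G(Q_j)$ is determined, a challenge to a true announcement can be won by Player 1, and a challenge to a false one can be won by Player 2. So a w.s. for Player 1 in $G(B_i)$ makes only true announcements as long as it is not challenged, and it yields a w.s. for her in $G(A_i)$. A w.s. for Player 2 never challenges as long as the announcements are true, and it yields a w.s. for him in $G(A_i)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hier}]
The acceptance game of an automaton of index $(0,n)$ on a tree is a parity game with priorities at most $n$, computable from the automaton and the tree. So there is a single $P\in\cR$ with the following property. After coding letters by bits, every game $G(L)$ with $L\in\REG(0,n)$ is one of the games $G(P_e)$. So is the same game with the roles of the players exchanged, which is obtained by adding an idle first move and complementing the winning set.

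Take $Q$ for $P$ by Lemma \ref{strat}, and $B$ for $Q$ by Lemma \ref{param}. By Proposition \ref{known}, there is $m\geq n$ such that all sections of $Q$ and $B$ lie in $\widehat{\REG(0,m)}$.

Assume $\Det(\REG(0,m))$. By Theorem \ref{main}, all the games $G(Q_j)$ and $G(B_i)$ are determined. Put $Y=Y(Q)$. By Lemma \ref{strat}, for every $L\in\REG(0,n)$ the winner of $G(L)$ has a w.s. computable from $Y$. By Lemma \ref{param} and (S1), $Y^\sharp$ exists. Hence some countable $M=\mathbf{L}_\alpha[Y]$ is a model of ZFC, and it contains all these strategies.

Acceptance of a tree by an automaton is absolute for $M$. Indeed, in $M$ one of the players has a w.s. in the acceptance game, and being such a strategy is a $\Pi^1_1$ property. Therefore the strategies computable from $Y$ are still winning in $M$, and $M$ satisfies $\Det(\REG(0,n))$.
\end{proof}

\begin{corollary}
Assume that $\mathrm{ZFC}+\Det(\REG)$ is consistent. Then there is no $n$ such that $\mathrm{ZFC}+\Det(\REG(0,n))$ proves $\Det(\REG)$. In particular, there is no tree automaton $\cA$ such that, in ZFC, the determinacy of $G(L(\cA))$ implies $\Det(\REG)$.
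\end{corollary}

\begin{proof}
Otherwise, by Theorem \ref{hier}, the consistent theory $\mathrm{ZFC}+\Det(\REG(0,n))$ would prove its own consistency.
\end{proof}

\section{Regular Wadge games}

In the Wadge game $W(L,L')$, Player 1 writes a word over the alphabet of $L$, and Player 2, who may skip, writes a word over the alphabet of $L'$. He wins iff his word is infinite and lies in $L'$ exactly when hers lies in $L$. He has a w.s. iff $L\leq_W L'$, that is, iff $L$ is a continuous preimage of $L'$. For tree languages we use the identification of trees with infinite words.

If $L$ and $L'$ are regular, the winning set of this game is in $\cR$. So by Theorem \ref{muller}, $\Det(\REG)$ implies that all these Wadge games are determined. For B\"uchi automata no hypothesis is needed. This is a direct consequence of the theorem of Skrzypczak and Walukiewicz \cite{SW16} that every B\"uchi tree language is Borel or $\mathbf{\Sigma}^1_1$-complete. We record it for comparison with Theorem \ref{buchi}.

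\begin{proposition}\label{wadge}
If $L,L'\in\REG(1,2)\cup\REG(0,1)$, then $W(L,L')$ is determined.
\end{proposition}

\begin{proof}
Each of $L,L'$ is Borel, $\mathbf{\Sigma}^1_1$-complete or $\mathbf{\Pi}^1_1$-complete. If both are Borel, apply Borel determinacy. If $L\leq_W L'$, Player 2 wins. In the remaining cases $L$ is complete for one of the classes $\mathbf{\Sigma}^1_1$, $\mathbf{\Pi}^1_1$, and the complement of $L'$ belongs to that class.

Let $C$ be the set of sequences of letters and skips whose letters form an infinite word outside $L'$. Then $C$ belongs to the same class, so $C=g^{-1}(L)$ for some continuous $g$. Player 1 records the moves of Player 2 in a list. Before her $n$-th move she adds skips to the list until it determines the first $n$ letters of the value of $g$, and she plays the $n$-th of them. If Player 2 writes an infinite word, then her word is in $L$ iff his is not in $L'$. So she wins.
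\end{proof}

\section{Concluding remarks}

The determinacy of Gale-Stewart games given by finite tree automata needs large cardinals. At each index it is exactly as strong as determinacy for all computable preimages of languages of that index. For B\"uchi automata this is the existence of $0^\sharp$, and the strength keeps growing with the index. We have not identified the large cardinal axiom which corresponds exactly to $\Det(\REG)$.

Finkel's question on Wadge games between arbitrary Muller tree automata remains open. Lemma \ref{freeze} does not apply to it. In that lemma both players write on the same tree, and the position of a claim relative to the marks shows who moved first. In a Wadge game the two trees are judged separately, and Player 2 may wait. Proposition \ref{wadge} shows that this difference matters. Any proof in ZFC of Wadge determinacy for regular tree languages will have to use it, since by Theorem \ref{buchi} the determinacy of general regular tree games is not available there.

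\end{document}
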